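\documentclass[preprint,prd,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{The LISA-Taiji network: closed-form localization and the configuration-angle law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sky localization of the LISA-Taiji network has so far been studied with simulated sources. We solve the problem analytically for short signals in the long-wavelength regime. Once the arrival-time delay is removed, one quadratic expression in the four data channels gives the line of sight, with no template and no search over the sky. For nonprecessing binaries in the dominant harmonic that are not edge-on, we prove that the eightfold degeneracy of a single constellation is lifted, except for the antipode at zero delay, and we obtain the Fisher angular resolution exactly. For the planned orbits its geometric mean over the sky is inversely proportional to $\sin^2(\beta/2)\sqrt{4-3\sin^2(\beta/2)}$, within explicit constants that do not depend on the configuration angle $\beta$.
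\end{abstract}

\maketitle

The Laser Interferometer Space Antenna (LISA) will observe millihertz gravitational waves with three spacecraft at the corners of a triangle of side 2.5 million kilometers~\cite{LISA}. The triangle trails the Earth by about $20^\circ$, and its plane is tilted by $60^\circ$ to the ecliptic. Taiji is a similar mission, with arms of 3 million kilometers, that is to lead the Earth by about $20^\circ$~\cite{Taiji}. Seen from the Sun, the two constellations are separated by a configuration angle $\beta\simeq40^\circ$. They differ in orientation as well as in position.

A coalescing massive black hole binary can be followed up by telescopes only if its sky position is found quickly and unambiguously. For one triangle this is difficult. A short, low-frequency signal is fitted equally well by eight positions~\cite{Marsat}, and all eight appear in recent low-latency analyses of simulated LISA data~\cite{Srinivasan}.

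On the ground, sources are located mainly by triangulation~\cite{Fairhurst09}, refined by amplitude and phase consistency~\cite{Fairhurst18}. Wen and Chen~\cite{WenChen} derived the angular resolution of an arbitrary network from the arrival times, neglecting the variation of the antenna patterns over the sky. For a short signal seen at only two sites their error area is infinite, because timing determines a ring and says nothing about the position along it.

Results for the LISA-Taiji network have therefore been numerical. From 10,000 simulated binaries, Ruan {\it et al.}~\cite{Ruan,Ruan2} found that the error area shrinks by about 2 orders of magnitude between $\beta=3^\circ$ and $40^\circ$, and by a further 0.6 up to $180^\circ$, where it is smallest. Wang {\it et al.}~\cite{Wang} found an additional gain when the tilt of Taiji is reversed. Shuman and Cornish~\cite{Shuman} compared seven configurations and observed that the network posteriors of their test sources have a single mode. Here we derive the source direction, a global bound on secondary modes, the angular resolution and its dependence on $\beta$. To our knowledge these have not been obtained analytically before. The proofs are given in Methods.

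We make two approximations. The wavelength is long compared with the arms, as in Ref.~\cite{Ruan2}, which requires $f\ll16$ mHz. The constellations are at rest during the signal, which suits a signal-to-noise ratio accumulated over hours, since the network turns by about $1^\circ$ per day. These are the conditions under which a single triangle is exactly degenerate. Each constellation $I=1,2$ then provides two channels $A_I$ and $E_I$~\cite{Cutler}. We take the four noises to be independent, stationary and Gaussian, with spectra $S_I(f)$ on a finite band, and we set the speed of light to one.

Let the constellations have positions $\bm x_I$ and unit normals $\bm n_I$. The baseline is $\bm b=\bm x_1-\bm x_2$, and $\gamma$ is the angle between the normals, with $0<\gamma<\pi$. Writing $c=\cos(\gamma/2)$ and $s=\sin(\gamma/2)$, we choose axes such that $\bm n_{1,2}=(\mp s,c,0)$. Plane $I$ is then spanned by $\bm z=(0,0,1)$ and $\bm t_{1,2}=(c,\pm s,0)$. Each pair of channels can be rotated to these axes without changing its noise, as is done in background searches~\cite{Seto}. A source in the direction $\bm k$, with strain tensor $\tilde H(f)=h_+e^++h_\times e^\times$, produces
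\begin{equation}
A_I=\tfrac12\big(\bm z\cdot\tilde H\bm z-\bm t_I\cdot\tilde H\bm t_I\big),\qquad E_I=\bm z\cdot\tilde H\bm t_I ,
\label{eq:response}
\end{equation}
multiplied by $e^{2\pi if\bm k\cdot\bm x_I}$. The usual factor $\sqrt3/2$ is absorbed in $S_I$. The network measures four of the five components of a symmetric trace-free tensor, and is blind to
\begin{equation}
T=\cos\gamma\,\bm 1-\tfrac32(\bm n_1\bm n_2+\bm n_2\bm n_1)={\rm diag}\,(1+s^2,\,-1-c^2,\,\cos\gamma).
\label{eq:T}
\end{equation}
We assume $T\bm k\neq0$, which excludes only the two points $\bm k=\pm\bm z$ when $\gamma=90^\circ$.

Our first result is that the missing component is not needed. The delay $\bm b\cdot\bm k$ is found by a one-dimensional comparison of the two data streams (see Methods). After removing it, form $A_\pm=(A_1\pm A_2)/2$, $E_\pm=(E_1\pm E_2)/2$ and
\begin{equation}
Z=\begin{pmatrix}-2A_+/3&-A_-/(cs)&E_+/c\\-A_-/(cs)&-2A_+/3&E_-/s\\E_+/c&E_-/s&4A_+/3\end{pmatrix},\qquad
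M=\im\big[Z^*(\adj T)Z\big],
\label{eq:Z}
\end{equation}
where $\adj T$ is the matrix of cofactors of $T$. For every waveform and at every frequency, the signal obeys
\begin{equation}
\big(M_{yz},\,M_{zx},\,M_{xy}\big)=\im(h_+h_\times^*)\,|T\bm k|^2\,\bm k .
\label{eq:direction}
\end{equation}
This gives the line of sight whenever the wave is not linearly polarized. The delay then selects between $\bm k$ and $-\bm k$, unless it is zero. At the correct delay the noise contributes zero mean to $M$, so $M$ can be summed over frequencies without subtracting a noise term. Algebraic inversions are known when all five components are measured~\cite{DT,Merkowitz,Ueyama}, and the imaginary part of a spectral matrix has long been used to find the direction of plasma waves~\cite{Means}. The new step is the factor $\adj T$, which cancels the unmeasured component.

We now specialize to a signal of constant polarization,
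\begin{equation}
\tilde H(f)=h(f)H,\qquad H=\rho_+e^+\pm i\rho_\times e^\times,\qquad \rho_+\ge\rho_\times>0 .
\label{eq:signal}
\end{equation}
This includes the dominant harmonic of a nonprecessing binary through inspiral, merger and ringdown, for which $\rho_\times/\rho_+=2|\cos\iota|/(1+\cos^2\iota)$ at inclination $\iota$. We write $S_I=N_IS(f)$ with constants $N_I$, and normalize $h$ so that $4|h|^2df/S$ is a probability distribution, with averages $\langle\cdot\rangle$. Then $\rho_{+,\times}$ are the signal-to-noise ratios of the two polarizations in an optimally oriented channel with noise $S$. If $\rho_I$ is the signal-to-noise ratio in constellation $I$, we define
\begin{equation}
\bar f=\langle f\rangle,\quad f_r^2=\langle f^2\rangle,\quad f_b^2=f_r^2-\bar f^2,\quad
C(\xi)=\langle e^{2\pi if\xi}\rangle,\quad \varrho^2=\frac{\rho_1^2\rho_2^2}{\rho_1^2+\rho_2^2}.
\end{equation}
All inequalities below are stated for $N_1=N_2=1$. They carry over to arbitrary noise curves because adding noise cannot add information. Bounds that guarantee a performance hold with $S=\max(S_1,S_2)$, and bounds that limit it hold with $S=\min(S_1,S_2)$.

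Our second result concerns the whole sky and does not use the Fisher approximation. Let $\Delta\chi^2(\bm k')$ be the smallest squared noise-weighted distance between the true signal and any constant-polarization signal from the direction $\bm k'$. Let $\Theta$ be the angle between $\bm k$ and $\bm k'$, and let $\xi=\bm b\cdot(\bm k-\bm k')$. Then
\begin{equation}
\Delta\chi^2(\bm k')\ge\max\Big\{\tfrac{9}{32}\,\eta(\xi)\,\rho_\times^2\sin^2\gamma\,\sin^2\Theta,\ \ \varrho^2\big(1-|C(\xi)|^2\big)\Big\},
\label{eq:global}
\end{equation}
where $\eta=(1-|C|^2)/(2-2\re C)$ for $\xi\ne0$ and $\eta(0)=1$. The function $\eta$ has a positive lower bound on $|\xi|\le2b$. The first term penalizes every direction except $\pm\bm k$, and the second penalizes $-\bm k$ unless $\bm b\cdot\bm k=0$. Both grow as the squared signal-to-noise ratio. Thus the eightfold degeneracy is lifted for every such source, apart from the antipode at zero delay.

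Our third result is the angular resolution $\Delta\Omega_s=2\pi(\det\Gamma)^{-1/2}$ used in Refs.~\cite{Ruan,Ruan2}, where $\Gamma$ is the sky Fisher matrix marginalized over all other parameters. With $\mu_I=\bm k\cdot\bm n_I$, define
\begin{equation}
B_I=\mu_I\bm 1+\bm k\bm n_I-\tfrac23\bm n_I\bm k,\qquad \Sigma=N_1B_2^{\sf T}B_2+N_2B_1^{\sf T}B_1,
\end{equation}
and, for a complex vector $\bm x$, the seminorm
\begin{equation}
\|\bm x\|^2=\frac{(T\bm k\times\bm x)^*\cdot\Sigma\,(T\bm k\times\bm x)}{T\bm k\cdot(\adj\Sigma)\,T\bm k}.
\label{eq:norm}
\end{equation}
Let $\bm e$ and $\bm e'$ be unit vectors on the sky along and across the timing ring, so that $\bm b\cdot\bm e=0$ and $\bm b\cdot\bm e'=b\sin\alpha$, where $\alpha$ is the angle between $\bm b$ and $\bm k$. Then
\begin{equation}
\Delta\Omega_s=\frac{2\pi}{\sin\gamma\,\|H\bm e\|\,\sqrt{(2\pi f_b\,\varrho\, b\sin\alpha)^2+Q^2}},
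\label{eq:area}
\end{equation}
\begin{equation}
Q=\min_{\lambda\in\mathbb R}\big\|\sin\gamma\,H(\bm e'+\lambda\bm e)-2\pi i\bar f\,b\sin\alpha\;\bm y\big\| .
\end{equation}
Here $\bm y=B_2^{\sf T}(E_1\bm z-A_1\bm t_1)$, with $A_1$ and $E_1$ evaluated on $H$. The result is the same whether the masses and spins are known, are fitted, or $h(f)$ is left entirely free.

The square root in Eq.~(\ref{eq:area}) sets the width of the ring, and its first term is the familiar timing information~\cite{Fairhurst09}. The factor $\sin\gamma\,\|H\bm e\|$ locates the source along the ring and does not contain the baseline. In every direction it obeys
\begin{equation}
\|H\bm e\|\ge\sqrt{7/8}\;\rho_\times .
\label{eq:ring}
\end{equation}
The constant is within 7\% of the best possible for every $\gamma$, because a face-on source at $\bm k=\bm n_1$ has $\|H\bm e\|\le\rho_\times$. For that source no baseline, however long, brings the error along the ring below $1/(\rho_\times\sin\gamma)$. From Eq.~(\ref{eq:ring}) we obtain, for every source,
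\begin{equation}
\Delta\Omega_s\le\min\left\{\frac{\sqrt{8/7}}{\varrho\,\rho_\times f_b\,b\sin\alpha\,\sin\gamma},\ \ \frac{16\pi}{7}\,\frac{f_r^2}{\rho_\times^2f_b^2\sin^2\gamma}\right\}.
\label{eq:guarantee}
\end{equation}
The second bound stays finite even along the baseline.

Our last result describes a population. Let $\Delta\Omega_{\rm gm}$ be the geometric mean of $\Delta\Omega_s$ over isotropic sky positions and uniform polarization angles, at fixed waveform, distance and inclination. For any two constellations,
\begin{equation}
\frac{0.74}{(\rho_+^2+\rho_\times^2)\,(f_rb+0.44\sin\gamma)\sin\gamma}\le\Delta\Omega_{\rm gm}\le\frac{2.83}{\rho_\times^2f_b\,b\sin\gamma}.
\label{eq:mean}
\end{equation}
On a heliocentric orbit of radius $R=1\,{\rm AU}\simeq499$ s we have $b\sin\gamma=2Rg_\pm(\beta)$, where
\begin{equation}
g_+=\tfrac{\sqrt3}{2}\,x\sqrt{4-3x},\qquad g_-=\tfrac{\sqrt3}{2}\sqrt{x(1-x)(1+3x)},\qquad x=\sin^2(\beta/2).
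\label{eq:g}
\end{equation}
The plus sign refers to equal tilts, as in Ref.~\cite{Ruan}, and the minus sign to opposite tilts. For equal tilts and all $0<\beta\le180^\circ$, Eq.~(\ref{eq:mean}) gives the configuration-angle law
\begin{equation}
\frac{0.37}{(\rho_+^2+\rho_\times^2)(f_rR+0.39)}\le g_+(\beta)\,\Delta\Omega_{\rm gm}\le\frac{1.42}{\rho_\times^2f_bR},
\label{eq:law}
\end{equation}
in which neither bound depends on $\beta$. At small angles $\Delta\Omega_{\rm gm}$ scales as $\beta^{-2}$. One power comes from the baseline and the other from the misalignment of the planes. For $\beta=40^\circ$, $\rho_\times=10^3$ and $f_b=1$ mHz, the upper bound is $0.049$ deg$^2$ with equal tilts and $0.029$ deg$^2$ with opposite tilts.

The two constants in Eq.~(\ref{eq:law}) differ by about an order of magnitude or more, so the law fixes the scaling and not the precise ratio between two angles. It is nevertheless instructive to compare $g_\pm$ with the published simulations. The function $g_+$ rises by 2.21 orders of magnitude from $3^\circ$ to $40^\circ$ and by 0.65 from $40^\circ$ to $180^\circ$. These agree, with no fitted parameter, with the values 2 and 0.6 of Ref.~\cite{Ruan}. The baseline alone would give 1.12 and 0.47. Reversing the tilt at $40^\circ$ gains a factor $g_-/g_+=1.67$, against 1.55 for the heavy-seed medians of Ref.~\cite{Shuman}. From $10^\circ$ to $40^\circ$ the agreement with that work is poorer, 15 against 8.8. A plausible reason is that orbital motion and finite arm length, which it includes and we omit, matter more when the network is nearly degenerate.

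The guaranteed area is not smallest at the longest baseline. The function $g_+$ peaks at $\beta=\arccos(-7/9)\simeq141^\circ$ and already exceeds its $180^\circ$ value at $123^\circ$. The peak is only 2.6\% above that value, and our bounds do not locate the minimum of $\Delta\Omega_{\rm gm}$ itself. We have $g_->g_+$ exactly when $\beta<90^\circ$, in line with the remark on plane angles in Ref.~\cite{Wang}. With opposite tilts $g_-$ peaks at $104^\circ$. At $180^\circ$ the planes become parallel, and Eq.~(\ref{eq:mean}) shows that $\Delta\Omega_{\rm gm}$ diverges in our model.

Hence the product of the baseline and the sine of the angle between the planes is the quantity to maximize in designing a widely separated pair of constellations. For very loud events the effects omitted here can exceed the statistical errors. Equation~(\ref{eq:direction}), which we do not claim to be statistically optimal, should then serve as the starting point of a fit with the full response.

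\section*{METHODS}

{\bf Detector response and null streams.}
For a symmetric trace-free tensor $U$, we collect the two responses (\ref{eq:response}) of constellation $I$ in the vector $\bm D_I[U]=E_I\bm z-A_I\bm t_I$, which lies in its plane. Substitution shows that $Z$ in Eq.~(\ref{eq:Z}) reproduces any four prescribed channel values and that $T$ gives zero. The response map is therefore onto, and its kernel is spanned by $T$. The numbers $2A_I$ and $2E_I$ are the contractions of $U$ with $\bm z\bm z-\bm t_I\bm t_I$ and $\bm z\bm t_I+\bm t_I\bm z$. These four tensors are thus a basis of the symmetric trace-free tensors orthogonal to $T$.

We now construct the null streams, in the sense of G\"ursel and Tinto~\cite{GT}. For $\bm q\cdot T\bm k=0$ let
\begin{equation}
Y=\bm q\bm k+\bm k\bm q-\tfrac23(\bm q\cdot\bm k)\bm 1,\qquad\text{so that}\qquad Y\bm n_I=B_I\bm q .
\label{eq:Y}
\end{equation}
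Since $\tr(YT)=2\bm q\cdot T\bm k=0$, we can expand $Y=\sum_I[a_I(\bm z\bm z-\bm t_I\bm t_I)+a_I'(\bm z\bm t_I+\bm t_I\bm z)]$. Contraction with $U$ gives $\bm q\cdot U\bm k=\sum_I(a_IA_I+a'_IE_I)$. From $\bm t_1\cdot\bm n_2=-\bm t_2\cdot\bm n_1=\sin\gamma$ we find
\[
B_2\bm q=\sin\gamma\,(a_1'\bm z-a_1\bm t_1),\qquad B_1\bm q=-\sin\gamma\,(a_2'\bm z-a_2\bm t_2).
\]
Therefore
\begin{equation}
B_2\bm q\cdot\bm D_1[U]-B_1\bm q\cdot\bm D_2[U]=\sin\gamma\;\bm q\cdot U\bm k\qquad(\bm q\cdot T\bm k=0).
\label{eq:null}
\end{equation}
This combination vanishes for all waves from $\bm k$. It is a nonzero combination for $\bm q\ne0$, since then $Y\neq0$.

Because $T\bm k\ne0$, the waves from $\bm k$ fill a two-dimensional subspace $\mathcal V$ of the four-dimensional data space, and Eq.~(\ref{eq:null}) gives all the combinations that vanish on it. Give a data vector $(\bm r_1,\bm r_2)$ the squared length $|\bm r_1|^2/N_1+|\bm r_2|^2/N_2$. Its distance from $\mathcal V$ is the largest value taken on it by a normalized null stream:
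\begin{equation}
{\rm dist}^2=\max_{\bm q\cdot T\bm k=0}\frac{|\bm q\cdot\bm x|^2}{\bm q^*\cdot\Sigma\bm q}=\|\bm x\|^2,\qquad \bm x=B_2^{\sf T}\bm r_1-B_1^{\sf T}\bm r_2 .
\label{eq:dist}
\end{equation}
The second equality follows by taking the third axis along $T\bm k$ and inverting the upper $2\times2$ block of $\Sigma$. In particular, the response to $U$ lies at distance $\sin\gamma\,\|U\bm k\|$ from $\mathcal V$.

We also need the response of one triangle to the two polarizations. Let $\bm\nu_I=\bm n_I-\mu_I\bm k$. With a polarization axis along $\bm\nu_I$, the responses to $e^+$ and $e^\times$ are orthogonal and have lengths $(1+\mu_I^2)/2$ and $|\mu_I|$~\cite{Cutler}. For general axes their Gram matrix is therefore
\begin{equation}
G_I=\mu_I^2\bm 1+\tfrac14\bm w_I\bm w_I,\qquad \bm w_I=(\bm n_I\cdot e^+\bm n_I,\ \bm n_I\cdot e^\times\bm n_I).
\label{eq:G}
\end{equation}
The vector $\bm w_I$ has length $|\bm\nu_I|^2=1-\mu_I^2$ and twice the azimuth of $\bm\nu_I$.

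{\bf Source direction.}
Without noise and with the delay removed, $Z=\tilde H+\zeta T$ for some complex $\zeta$, up to a common phase that cancels in $M$. Hence
\[
Z^*(\adj T)Z=\tilde H^*(\adj T)\tilde H+\det T\,\big(\zeta^*\tilde H+\zeta\tilde H^*+|\zeta|^2T\big).
\]
The last term is real, so
\[
M=\im(h_+^*h_\times)\,\big[e^+(\adj T)e^\times-e^\times(\adj T)e^+\big].
\]
Take a right-handed frame $(\bm\epsilon_1,\bm\epsilon_2,\bm k)$ with $e^+=\bm\epsilon_1\bm\epsilon_1-\bm\epsilon_2\bm\epsilon_2$ and $e^\times=\bm\epsilon_1\bm\epsilon_2+\bm\epsilon_2\bm\epsilon_1$. The square bracket equals $\bm\epsilon_1\bm\epsilon_2-\bm\epsilon_2\bm\epsilon_1$ times the transverse trace $\tr(\adj T)-\bm k\cdot(\adj T)\bm k$. Since $T$ is trace-free, the Cayley-Hamilton theorem gives $\adj T=T^2-\frac12\tr(T^2)\bm 1$. The transverse trace is thus $-|T\bm k|^2$, which proves Eq.~(\ref{eq:direction}).

Each channel enters $Z$ multiplied by a real matrix, and the channel noises are independent with zero mean. The mean noise contribution to $Z^*(\adj T)Z$ is therefore real and drops out of $M$.

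It remains to determine the delay $\tau=\bm b\cdot\bm k$. For the signal (\ref{eq:signal}) both constellations respond, because $\rho_I^2\ge\rho_\times^2\tr G_I/N_I>0$. The ratio of a nonzero channel of the first to one of the second is a constant times $e^{2\pi if\tau}$, so the envelope of their cross-correlation peaks at $\tau$. For an arbitrary waveform and $\mu_1\mu_2\ne0$, the two data vectors obey $\bm r_1=e^{2\pi if\tau}L\bm r_2$ with a constant invertible $2\times2$ matrix $L$. No other lag $\tau'$ admits a relation of this form with a constant matrix $L'$. If one did, the polynomial $\det(L-zL')$ would vanish at infinitely many values $z=e^{2\pi if(\tau'-\tau)}$, and hence also at $z=0$.

{\bf Secondary sky positions.}
We apply Eq.~(\ref{eq:null}) at the trial direction $\bm k'$, choosing a real unit vector $\bm q$ orthogonal to both $T\bm k'$ and the true direction $\bm k$. The eigenvalues of $Y$ are $\pm1+\frac13\bm q\cdot\bm k'$ and $-\frac23\bm q\cdot\bm k'$. Thus $|B_I\bm q|\le4/3$ and $\bm q\cdot\Sigma\bm q\le32/9$.

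After the trial delays are removed, this null stream vanishes on every signal from $\bm k'$. On the true signal it equals, up to a phase, $h(f)[\ell+(e^{2\pi if\xi}-1)\ell_1]$, where $\ell=\sin\gamma\,\bm q\cdot H\bm k'$ and $\ell_1=B_2\bm q\cdot\bm D_1[H]$ are constants. For $\xi\neq0$ the Cauchy-Schwarz inequality gives
\[
\Delta\chi^2\ge\tfrac9{32}\min_{\ell_1\in\mathbb C}\big\langle|\ell+(e^{2\pi if\xi}-1)\ell_1|^2\big\rangle
=\tfrac9{32}|\ell|^2\Big(1-\frac{|C-1|^2}{2-2\re C}\Big)=\tfrac9{32}\,\eta\,|\ell|^2 ,
\]
and for $\xi=0$ the same holds with $\eta=1$. Since $\bm q$ is transverse, $e^+\bm q$ and $e^\times\bm q$ are an orthonormal basis of the plane orthogonal to $\bm k$. Therefore
\[
|\bm q\cdot H\bm k'|^2=\rho_+^2(\bm k'\cdot e^+\bm q)^2+\rho_\times^2(\bm k'\cdot e^\times\bm q)^2\ge\rho_\times^2\sin^2\Theta ,
\]
which proves the first bound in Eq.~(\ref{eq:global}). The frequency distribution has a density, so $|C|<1$ for $\xi\ne0$. Also $\eta\to f_b^2/f_r^2>0$ as $\xi\to0$. By continuity $\eta$ has a positive lower bound on $|\xi|\le2b$.

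For the second bound, regard the whitened data, with the trial delays removed, as a matrix with a channel index and a frequency index. A constant-polarization signal from $\bm k'$ has rank at most one. The true signal has two squared singular values, with sum $\rho_1^2+\rho_2^2$ and product $\rho_1^2\rho_2^2(1-|C|^2)$. Its squared distance from any matrix of rank one is at least the smaller of them, and this is at least the product divided by the sum.

{\bf Fisher information matrix.}
The marginalized form $\delta\bm k\cdot\Gamma\delta\bm k$ is the minimum of the squared norm of the signal variation over the variations of all other parameters~\cite{WenChen}. These are the parameters of $h$, which include the arrival time, and the four real components of $H$. For $0<\iota<\pi$ the latter are equivalent to the distance, inclination, polarization angle and phase. The only constraint on the symmetric trace-free tensor $\delta H$ is transversality, $\delta H\,\bm k=-H\delta\bm k$.

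Let $v=(\bm D_1[H],\bm D_2[H])$ and $v_1=(\bm D_1[H],0)$. Let $\delta v$ be the response to $\delta H$, and put $\delta\tau=\bm b\cdot\delta\bm k$. We absorb the common delay in the arrival time, and the part of $\delta h$ proportional to $h$ in $\delta H$. With $\delta h_\perp$ the remaining part, the variation of the signal is
\begin{equation}
\big[\delta v+2\pi i\bar f\delta\tau\,v_1\big]h+\big[2\pi i\,\delta\tau\,(f-\bar f)h\,v_1+\delta h_\perp v\big].
\end{equation}
The two terms are orthogonal, since $(f-\bar f)h$ and $\delta h_\perp$ are orthogonal to $h$, and they can be minimized separately.

In the first term $\delta v$ is free to move within a translate of $\mathcal V$, so the minimum is given by Eqs.~(\ref{eq:null}) and (\ref{eq:dist}). In the second, the component of $v_1$ orthogonal to $v$ has squared length $\rho_1^2-\rho_1^4/(\rho_1^2+\rho_2^2)=\varrho^2$, and no $\delta h_\perp$ can cancel it. The component along $v$ is cancelled by a shift of the arrival time alone, so further parameters in $h$ make no difference. The result is
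\begin{equation}
\delta\bm k\cdot\Gamma\delta\bm k=\big\|\sin\gamma\,H\delta\bm k-2\pi i\bar f\,\delta\tau\,\bm y\big\|^2+(2\pi f_b\,\varrho\,\delta\tau)^2 .
\label{eq:fisher}
\end{equation}
The determinant of this form is its value at $\bm e$ times its minimum over the vectors $\bm e'+\lambda\bm e$. This proves Eq.~(\ref{eq:area}).

The distance of $v_1$ from $\mathcal V$ is $\|\bm y\|$, and its distance from the line through $v\in\mathcal V$ is $\varrho$. Hence
\begin{equation}
\|\bm y\|\le\varrho .
\label{eq:y}
\end{equation}
With $a=\sin\gamma\,\|H\delta\bm k\|$ and $t=2\pi|\delta\tau|\,\|\bm y\|$, Eq.~(\ref{eq:fisher}) then gives
\begin{equation}
\delta\bm k\cdot\Gamma\delta\bm k\ge(a-\bar ft)^2+f_b^2t^2\ge a^2f_b^2/f_r^2 .
\label{eq:floor}
\end{equation}

{\bf All-sky bound.}
From now on $N_1=N_2=1$. We use the abbreviations
\[
\sigma=\mu_1^2+\mu_2^2,\quad \delta=\mu_1^2-\mu_2^2,\quad p=\mu_1\mu_2,\quad u=\bm\nu_1\cdot\bm\nu_2,\quad \omega=|\bm\nu_1\times\bm\nu_2|^2,
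\]
so that $4p^2=\sigma^2-\delta^2$. Equation~(\ref{eq:T}) gives $T\bm k=d\,\bm k-\frac32\bm m$, where $d=u-2p$ and $\bm m=\mu_2\bm\nu_1+\mu_1\bm\nu_2$. For real $\bm q=\bm q_\perp+\frac32\kappa\bm k$ we have $B_I\bm q=\mu_I\bm q_\perp-\kappa\bm\nu_I+(\bm q_\perp\cdot\bm\nu_I+2\kappa\mu_I)\bm k$, and so
\begin{equation}
|B_I\bm q|^2=\mu_I^2|\bm q_\perp|^2+(\bm q_\perp\cdot\bm\nu_I+\kappa\mu_I)^2+(1+2\mu_I^2)\kappa^2 .
\label{eq:Bq}
\end{equation}
Suppose first that $d\neq0$. The condition $\bm q\cdot T\bm k=0$ reads $\kappa=\bm q_\perp\cdot\bm m/d$. By Eq.~(\ref{eq:dist}), a transverse vector then has $\|\bm x\|^2=\bm x^*\cdot W^{-1}\bm x$, where $W$ is the $2\times2$ matrix
\[
W=\sigma\bm 1+\bm\nu_1\bm\nu_1+\bm\nu_2\bm\nu_2+\frac{\bm m\bm m'+\bm m'\bm m}{d}+(2+3\sigma)\frac{\bm m\bm m}{d^2},\qquad \bm m'=\mu_1\bm\nu_1+\mu_2\bm\nu_2 .
\]
Using $\bm m\cdot\bm m'=p(2-\sigma)+\sigma u$ and $|\bm m|^2=\sigma-2p^2+2pu$, we obtain
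\begin{equation}
\mathcal N\equiv d^2\tr W=\tfrac12\sigma(2+\sigma)^2+(1-\tfrac12\sigma)\delta^2+(2+3\sigma)u^2-4\sigma pu .
\end{equation}
In Eq.~(\ref{eq:G}) we have $|\bm w_1|^2+|\bm w_2|^2=\frac12[(2-\sigma)^2+\delta^2]$ and $|\bm w_1\times\bm w_2|^2=4u^2\omega$, so
\begin{equation}
\mathcal D\equiv4\det(G_1+G_2)=\tfrac12\sigma\big[(2+\sigma)^2+\delta^2\big]+u^2\omega .
\end{equation}
This is positive because $\mathcal V$ is two-dimensional.

We claim that $d^2\det W=\mathcal D$. The tensors $e^+$, $e^\times$ and $\bm k\bm\epsilon_j+\bm\epsilon_j\bm k$ ($j=1,2$) are an orthogonal basis, of fixed norm, of the hyperplane normal to $\bm k\bm k-\frac13\bm 1$. The response map has kernel $T$, so its determinant on this hyperplane is proportional to the component of $T$ along the normal, that is, to $\bm k\cdot T\bm k=d$. The Gram determinant of the four responses is thus $d^2$ times a constant independent of $\bm k$. By the Schur complement formula and Eq.~(\ref{eq:dist}), it also equals $\det(G_1+G_2)\det(\sin^2\gamma\,W^{-1})$. Hence $d^2\det W/\mathcal D$ is independent of $\bm k$. At $\bm k=(0,1,0)$ we find $\det W=4c^2$, $d=-(1+c^2)$ and $\mathcal D=4c^2(1+c^2)^2$, which proves the claim. Consequently
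\begin{equation}
\|\bm\epsilon_1\|^2+\|\bm\epsilon_2\|^2=\tr W^{-1}=\mathcal N/\mathcal D
\label{eq:trace}
\end{equation}
for any orthonormal transverse pair. The first and last expressions are continuous in $\bm k$, so they are also equal at $d=0$.

We next show that $\mathcal N/\mathcal D\ge7/8$. Subtraction gives
\begin{equation}
\mathcal N-\mathcal D=(2+3\sigma-\omega)u^2-4\sigma pu+(1-\sigma)\delta^2 .
\label{eq:diff}
\end{equation}
Since $\omega\le|\bm\nu_1|^2+|\bm\nu_2|^2=2-\sigma$, the first two terms are at least $4\sigma(u^2-pu)\ge-\sigma p^2=-\sigma(\sigma^2-\delta^2)/4$. Writing $8\mathcal N-7\mathcal D=8(\mathcal N-\mathcal D)+\mathcal D$ and dropping $u^2\omega\geq 0$ from the last $\mathcal D$, we find
\[
2\,(8\mathcal N-7\mathcal D)\ge\sigma(2-\sigma)(2+3\sigma)+(16-11\sigma)\,\delta^2 .
\]
For $\sigma\le16/11$ both terms are nonnegative. For $16/11<\sigma\le2$ we have $\sigma(2+3\sigma)>6$, $11\sigma-16\le6$ and $\delta^2\le(2-\sigma)^2\le2-\sigma$, so the sum is again nonnegative.

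For any real transverse unit vector $\bm e$, the vectors $e^+\bm e$ and $e^\times\bm e$ are an orthonormal pair. Hence
\[
\|H\bm e\|^2=\rho_+^2\|e^+\bm e\|^2+\rho_\times^2\|e^\times\bm e\|^2\ge\rho_\times^2\,\mathcal N/\mathcal D\ge\tfrac78\rho_\times^2 ,
\]
which is Eq.~(\ref{eq:ring}). Inserting it in Eqs.~(\ref{eq:area}) and (\ref{eq:floor}) gives the two bounds in Eq.~(\ref{eq:guarantee}). For a face-on source the first inequality above is an equality. At $\bm k=\bm n_1$ we have $u=0$ and $\sigma\ge1$, so Eq.~(\ref{eq:diff}) gives $\mathcal N\le\mathcal D$. This proves the statement about the best constant.

{\bf Sky average and configuration angle.}
Let $\mathbb E$ denote the average over sky position and polarization angle, so that $\ln\Delta\Omega_{\rm gm}=\mathbb E\ln\Delta\Omega_s$. Each of $\mu_1$, $\mu_2$ and $\cos\alpha$ is uniform on $[-1,1]$. In particular, $\mathbb E\ln\sin\alpha=\ln2-1$ and $\mathbb E\ln|\mu_I|=-1$.

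From Eq.~(\ref{eq:G}), $\rho_I^2\ge\rho_\times^2\tr G_I=\rho_\times^2(1+6\mu_I^2+\mu_I^4)/4$. Since $\varrho^{-2}=\rho_1^{-2}+\rho_2^{-2}$,
\[
\mathbb E\,\varrho^{-2}\le\frac{2}{\rho_\times^2}\int_0^1\frac{4\,d\mu}{1+6\mu^2+\mu^4}=\frac{(1+\sqrt2)\pi}{2\rho_\times^2}.
\]
We average the logarithm of the first bound in Eq.~(\ref{eq:guarantee}) and apply Jensen's inequality to $\ln\varrho^{-2}$. This gives the upper bound in Eq.~(\ref{eq:mean}), with the constant $\sqrt{8/7}\,({\rm e}/2)\,[(1+\sqrt2)\pi/2]^{1/2}<2.83$.

For the lower bound put $\rho_0^2=\rho_+^2+\rho_\times^2$. Equation~(\ref{eq:Bq}) implies $\bm q^*\cdot\Sigma\bm q\ge\sigma|\bm q_\perp|^2$, so $\|H\bm e\|$ and $\|H\bm e'\|$ are at most $\rho_0/\sqrt\sigma$. By Eq.~(\ref{eq:y}) and the triangle inequality, the square root in Eq.~(\ref{eq:area}) is at most $2\pi f_rb\varrho+\rho_0\sin\gamma/\sqrt\sigma$. Therefore
\[
\Delta\Omega_s\ge\frac{2\pi\sigma}{\rho_0^2\sin\gamma\,\big(2\pi f_rb\,\varrho\sqrt\sigma/\rho_0+\sin\gamma\big)} .
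\]
From $\sigma\ge2|\mu_1\mu_2|$ we get $\mathbb E\ln\sigma\ge\ln2-2$. Moreover $\mathbb E\sigma=2/3$, $\mathbb E\rho_I^2=2\rho_0^2/5$ and $\varrho^2\le(\rho_1^2+\rho_2^2)/4$, so the Cauchy-Schwarz inequality gives $\mathbb E(\varrho\sqrt\sigma)\le\sqrt{2/15}\,\rho_0$. Jensen's inequality for the logarithm of the bracket now yields the lower bound in Eq.~(\ref{eq:mean}), with the constants $\sqrt{30}/{\rm e}^2>0.74$ and $\sqrt{15/2}/(2\pi)<0.44$.

Finally, a constellation tilted by $\pm60^\circ$ has the normal $-\frac{\sqrt3}{2}\bm x_I/R\pm\frac12\bm n_{\rm ecl}$, where $\bm n_{\rm ecl}$ points to the ecliptic pole. For equal and opposite tilts respectively,
\[
b=2R\sin(\beta/2),\qquad \cos\gamma=\tfrac14(3\cos\beta\pm1).
\]
These relations give Eq.~(\ref{eq:g}). For equal tilts $\sin\gamma\le\sqrt3\,b/(2R)$, which turns Eq.~(\ref{eq:mean}) into Eq.~(\ref{eq:law}). The function $g_+^2=3x^2-9x^3/4$ has its maximum $(8/9)^2$ at $x=8/9$. It equals $3/4$ at $x=1$ and at $x=(1+\sqrt{13})/6$, that is, at $\beta\simeq122.4^\circ$. The maximum of $g_-$ lies at $x=(2+\sqrt{13})/9$, and $g_-^2-g_+^2=\frac34x\cos\beta$.

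\end{document}
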